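\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aa}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\Kk}{\mathcal K}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The exact range of Lipschitz coefficients]{BSDEs driven by time-changed L\'evy noises: the exact range of Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
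We determine the random Lipschitz coefficients for which every BSDE driven by a time-changed L\'evy noise has a unique $L^p$ solution for all $L^p$ data. The condition is necessary and sufficient for each $1<p<\infty$, in each dimension and in a general filtration. From it we obtain the optimal size of the coefficients in BMO. For $p\ge2$ the bound is $\alpha+\sqrt\kappa<1-1/p$, where $\alpha$ and $\sqrt\kappa$ measure the coefficients in the two unknowns. Without jumps the optimal bound is larger, and we compute it for all $p$.
\end{abstract}
\maketitle

\section{Introduction}

We consider backward stochastic differential equations (BSDEs) in $\RR^d$ of the form
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g_s(Y_s,\phi_s)\,ds-(M_T-M_t),\qquad t\in[0,T].
\end{equation}
Here $M$ is a martingale and $\phi$ is its integrand with respect to a noise $\mu$, made of a time-changed Brownian motion and a time-changed centered Poisson random measure. The driver satisfies
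\begin{equation}\label{lip}
|g_t(y,\phi)-g_t(y',\phi')|\le a_t|y-y'|+b_t\|\phi-\phi'\|_t ,
\end{equation}
where $\|\cdot\|_t$ is the $L^2$ norm given by the intensity of $\mu$ at time $t$.

Di Nunno and Sjursen \cite[Theorem 4.5]{DS} prove that \eqref{bsde} has a unique square integrable solution for all square integrable data. They take $d=1$, constants $a$ and $b$, and the filtration $\GG$ in which the whole time-change is known at time zero. We ask for which \emph{processes} $a$ and $b$ this conclusion holds, with no weight on the data and no loss of integrability. We ask the same in $L^p$, and call such a pair $(a,b)$ admissible.

Theorem \ref{main} gives the answer for all $1<p<\infty$ and all $d$. Let $q=p/(p-1)$. The pair $(a,b)$ is admissible if and only if every stochastic exponential with drift $a$ and volatility of norm at most $b$ satisfies a reverse H\"older inequality with exponent $q$. Equivalently, one scalar inequality of Riccati type has a bounded solution. We use neither a comparison principle nor independence of the time-change.

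The criterion yields optimal numerical bounds. Put
\begin{equation}\label{norms}
\alpha=\sup_t\Big\|\E_t\int_t^Ta_s\,ds\Big\|_\infty,\qquad
\kappa=\sup_t\Big\|\E_t\int_t^Tb_s^2\,ds\Big\|_\infty,\qquad r=\alpha+\frac1p ,
\end{equation}
with $\E_t$ the conditional expectation at time $t$. By Theorems \ref{jump} and \ref{brown}, the pair is admissible when $r<1$ and
\[
\begin{array}{ll}
\kappa<(1-r)^2, & \text{for any noise and } p\ge2,\\[2pt]
\kappa<2(r-1-\ln r), & \text{without jumps, if } d=1 \text{ or } r\ge\frac12,\\[2pt]
\kappa<2\ln2-2r, & \text{without jumps, if } d\ge2 \text{ and } r<\frac12 .
\end{array}
\]
None of the three bounds can be raised. The first fails already at equality, for a linear equation with a single default time. For $p<2$ no bound on $\alpha$ and $\kappa$ alone is sufficient when there are jumps (Corollary \ref{cor}).

\medskip
Random Lipschitz coefficients are usually handled with exponential weights on the data, following \cite{EH}. See \cite{PPS,PR,EE} for equations with jumps and \cite{ZLHF} for recent results in the Brownian case. Unweighted results are known when $\int_0^T(a+b^2)\,dt$ is bounded \cite{LXF}, and for scalar equations with BMO coefficients and sufficiently integrable data \cite{BC}. For continuous martingales, Delbaen and Tang \cite[Theorem 2.2]{DT} obtain $L^p$ solutions when the coefficients can be cut into finitely many slices of small BMO norm. Their condition forces $\sqrt\kappa<1/(\sqrt2\,pq)$ on each slice, a bound which tends to zero as $p\to\infty$. Our bounds also apply slice by slice, and they increase with $p$. The difficulty caused by jumps when $p<2$ is studied in \cite{KP}.

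The link between linear equations and reverse H\"older inequalities is known; see \cite{Kaz,DT} and, for signed exponentials with jumps, \cite{CKS}. Closest to Theorem \ref{main} is the result of Jackson \cite{J}: a linear Brownian system with a BMO coefficient is well posed if and only if its matrix exponential satisfies a reverse H\"older inequality. That proof relies on the self-improvement of the exponent, which is false for square integrable jumps. We replace it by Lemma \ref{apriori}, which also covers nonlinear drivers. In the special case $d=1$, $a=0$, the constant in the second line above corresponds to Vasyunin's sharp reverse H\"older exponent for $A_\infty$ weights \cite{V}, and we do not claim that number as new. The use of complex exponentials to obstruct systems goes back to an example of \'Emery, reproduced in \cite[Section 2]{J}. The function $|y|^2/x$ in Section \ref{sec:sharp} is borrowed from the Bellman function proof of the Carleson embedding theorem \cite{NTV}.

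\medskip
Section \ref{sec:frame} describes the noises and contains two convexity lemmas. Section \ref{sec:lyap} derives the Riccati inequality from the reverse H\"older inequalities. Existence and uniqueness are characterized in Section \ref{sec:bsde}, and the optimal bounds are proved in Section \ref{sec:sharp}.

\section{The framework}\label{sec:frame}

\subsection{The random measures and the filtration}

Fix $1<p<\infty$, $q=p/(p-1)$ and $d\ge1$. Let $\KK=(\Kk_t)_{t\le T}$ be a filtration satisfying the usual conditions, and write $\E_t=\E[\,\cdot\,|\Kk_t]$. Let $\lambda^B,\lambda^H\ge0$ be predictable with $\int_0^T(\lambda^B+\lambda^H)\,dt<\infty$ a.s., and let $\nu$ be a $\sigma$-finite measure on $\RR_0=\RR\setminus\{0\}$.

We are given a continuous local martingale $B$ with $d\langle B\rangle_t=\lambda^B_t\,dt$, and an integer-valued random measure $H$ on $[0,T]\times\RR_0$ with compensator $\lambda^H_t\nu(dz)\,dt$. The noise $\mu$ equals $dB$ on $\{z=0\}$ and the compensated measure $\tilde H$ on $\{z\ne0\}$. Put
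\[
m_t=\lambda^B_t\delta_0+\lambda^H_t\nu,\qquad \|\phi\|_t^2=\int_\RR|\phi(z)|^2\,m_t(dz),
\]
and let $\gamma\cdot\mu$ denote the stochastic integral of $\gamma$.

The setting of \cite{DS} is the case $\KK=\GG$, in which $\lambda^B$ and $\lambda^H$ are $\Kk_0$-measurable. The natural filtration of $\mu$ is covered as well.

\subsection{Integrands and convex functions}

Every local martingale $M$ has a predictable integrand $\phi=\phi^M$, linear in $M$; see \cite[III.4.20 and III.4.24]{JS}. It is defined by $d\langle M^c,B\rangle=\phi(0)\lambda^B dt$ and, for $z\ne0$, as the conditional expectation of $\Delta M$ given the predictable $\sigma$-algebra under the measure $\Prob(d\omega)H(\omega;dt,dz)$. We use the following standard facts.
\begin{itemize}
\item[(I1)] $\int_0^T\!\int(|\phi|^2\wedge|\phi|)\,dm_t\,dt<\infty$ a.s. If $M$ is locally square integrable, then $\int_0^T\|\phi_t\|_t^2\,dt<\infty$ a.s.
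\item[(I2)] Let $\int_0^T\|\gamma_t\|_t^2\,dt<\infty$. If $\gamma$ is bounded or $M$ is locally square integrable, then $[\gamma\cdot\mu,M]$ has compensator $\int\!\int\gamma\phi\,dm_t\,dt$.
\item[(I3)] If $M^n$ are martingales with $M^n_T\to0$ in $L^p$, then $\phi^{M^n}\to0$ locally in measure for $m_t(dz)\,dt\,d\Prob$.
\end{itemize}
For (I3), use the Kunita--Watanabe inequality at $z=0$. For $\nu(Z)<\infty$ and a stopping time $\sigma$ with $\int_0^\sigma\lambda^H dt$ bounded, use
$\E\int_0^\sigma\!\int_Z|\phi|\,dm_t\,dt\le2\E[M^*H([0,\sigma]\times Z)]$, where $M^*=\sup_t|M_t|$.

When $\KK=\GG$, every square integrable martingale equals $M_0+\phi^M\cdot\mu$ by \cite[Theorem 3.5]{DS}. Then \eqref{bsde} is the equation studied there.

We write $S^{\dr}$ for the predictable finite variation part of a special semimartingale $S$. For a $C^2$ function $F$ put
\[
\mathcal T_F(s,h,z)=\begin{cases}F(s+h)-F(s)-\nabla F(s)\cdot h,& z\ne0,\\ \frac12h^\top\nabla^2F(s)h,& z=0.\end{cases}
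\]

\begin{lemma}\label{ito}
Let $S$ be a special semimartingale whose martingale part has integrand $\psi$. Let $F$ be convex and $C^2$ on an open convex set containing the values of $S$ and $S_-$. If $F(S)$ is special, then
\[
dF(S)^{\dr}_t\ge\nabla F(S_{t-})\cdot dS^{\dr}_t+\int_\RR\mathcal T_F(S_{t-},\psi_t(z),z)\,m_t(dz)\,dt .
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $F(S)=F(S_0)+\int\nabla F(S_-)\cdot dS+J$, where $J$ is increasing and locally integrable. As matrices, $d\langle S^c\rangle\ge\psi(0)\psi(0)^\top\lambda^Bdt$, which gives the term $z=0$. Among the jumps of $J$, keep only those at the jump times of $H$. These times are totally inaccessible, so $S^{\dr}$ does not jump at them. The conditional Jensen inequality for the convex function $\mathcal T_F(S_-,\cdot,z)$ then gives the terms $z\ne0$.
\end{proof}

For $w\in\CC$ define
\[
\beta(w,z)=\begin{cases}|1+w|^q-1-q\re w,& z\ne0,\\ \frac q2\big(|w|^2+(q-2)(\re w)^2\big),& z=0.\end{cases}
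\]
Let $\rho(w,z)=|w|^2(1+|w|)^{q-2}$ for $z\ne0$ and $\rho(w,0)=|w|^2$. Strict convexity, together with the behavior at $w=0$ and at infinity, gives
\begin{equation}\label{rho}
c_q\,\rho\le\beta\le C_q\,\rho,\qquad \rho(2w,z)\le C_q\,\rho(w,z).
\end{equation}
For a unit vector $\ee\in\RR^n$ and $w\in\RR^n$, put $w_\ee=\ee\cdot w+i|w-(\ee\cdot w)\ee|\in\CC$. Then $|w_\ee|=|w|$ and $|1+w_\ee|=|\ee+w|$.

\begin{lemma}\label{young}
Let $\Psi(v,y)=|y|^p/(pv^{p-1})$ for $v>0$, $y\in\RR^n$. This function is convex. Let $y\ne0$, $\ee=y/|y|$ and $x=(|y|/v)^{p-1}$. Then $\nabla_y\Psi=x\ee$, $\partial_v\Psi=-x^q/q$ and $x|y|=vx^q$. For $\phi,w\in\RR^n$ and $u\in\RR$, with $v+u>0$ if $z\ne0$,
\[
\mathcal T_\Psi\big((v,y),(u,\phi),z\big)\ge x\,w\cdot\phi-\frac{x^q}q\Big(\beta(w_\ee,z)\,(v+u\ind_{\{z\ne0\}})+q\,u\re w_\ee\Big).
\]
\end{lemma}

\begin{proof}
By Young's inequality, $\Psi(v,y)=\sup_\zeta(\zeta\cdot y-v|\zeta|^q/q)$, and the supremum is attained at $\zeta=x\ee$. This gives the convexity and the identities. For $z\ne0$, bound $\Psi(v+u,y+\phi)$ from below by taking $\zeta=x(\ee+w)$. Then insert
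\[
|\ee+w|^q=1+q\,\ee\cdot w+\beta(w_\ee,z),\qquad x\,w\cdot y=vx^q\,\ee\cdot w .
\]
For $z=0$, apply the case $z\ne0$ to $\varepsilon(u,\phi,w)$, divide by $\varepsilon^2$ and let $\varepsilon\to0$.
\end{proof}

\section{Stochastic exponentials and Lyapunov processes}\label{sec:lyap}

From now on $a,b\ge0$ are finite predictable processes such that $A_t:=\int_0^t(a_s+b_s^2)\,ds$ is finite a.s. Let
\[
\Aa=\RR\ \text{ if } d=1\text{ or }p\le2,\qquad \Aa=\CC\ \text{ otherwise}.
\]
Let $\mathcal B_t$ be the closed ball of radius $b_t$ in $L^2(m_t;\Aa)$. A \emph{control} is a predictable field $\gamma$ with $\gamma_t\in\mathcal B_t$. Its exponential $X^\gamma_{s,\cdot}$ solves
\[
dX_{s,t}=X_{s,t-}\big(a_t\,dt+d(\gamma\cdot\mu)_t\big),\qquad X_{s,s}=1,
\]
and its reverse H\"older constant is
\[
\mathcal R(\gamma)=\sup_{0\le s\le t\le T}\big\|\E_s|X^\gamma_{s,t}|^q\big\|_\infty .
\]

Let $V\ge1$ be a bounded c\`adl\`ag supermartingale with Doob--Meyer decomposition $V=V_0+N-D$. Put $U=\phi^N$ and $\tilde V_t(z)=V_{t-}+U_t(z)\ind_{\{z\ne0\}}$. The martingale $N$ has bounded jumps, so $\|U_t\|_t<\infty$ a.e. For $z\ne0$, $\tilde V$ is a conditional expectation of $V$, so $1\le\tilde V\le\|V\|_\infty$. Define
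\begin{gather*}
Q_t(w)=\int_\RR\Big(\beta(w(z),z)\tilde V_t(z)+qU_t(z)\re w(z)\Big)m_t(dz),\\
Q^*_t=\sup_{w\in\mathcal B_t}Q_t(w),\qquad k^*_t=a_t+\sup_{w\in\mathcal B_t}\int_\RR\rho(w(z),z)\,m_t(dz).
\end{gather*}

Choose a dense sequence $(\psi_j)$ in $L^2(\delta_0+\nu;\Aa)$ of bounded functions omitting the value $-1$, and let $\gamma^j_t=\psi_j\ind_{\{\|\psi_j\|_t\le b_t\}}$. These controls are dense in each $\mathcal B_t$. By Fatou's lemma, $Q_t$ is lower semicontinuous on $L^2(m_t)$. Hence
\begin{equation}\label{count}
Q^*_t=\sup_jQ_t(\gamma^j_t).
\end{equation}
In particular $Q^*$ is predictable, and so is $k^*$ by the same argument.

\begin{definition}
The process $V$ is a \emph{Lyapunov process} for $(a,b)$ if
\begin{equation}\label{ric}
dD_t\ge(q\,a_tV_t+Q^*_t)\,dt .
\end{equation}
\end{definition}

For $p=2$ we have $Q_t(w)=\int(w^2\tilde V_t+2wU_t)\,dm_t$, so \eqref{ric} is a backward Riccati inequality.

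\begin{lemma}\label{props}
\begin{enumerate}
\item If $V$ is a Lyapunov process, then $k^*dt\le C_q\,dD$.
\item If $\int_0^Tk^*dt$ is bounded, then a Lyapunov process exists.
\item If $p\le2$, then $Q_t(w)\le Q^*_t$ also for complex $w$ with $\|w\|_t\le b_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{rho}, $2Q^*_t\ge Q_t(w)+Q_t(-w)\ge2c_q\int\rho(w,z)\,dm_t$ for $w\in\mathcal B_t$.

(2) If $\int_0^Tk^*dt\le n$, take $V_t=\exp\{C(n-\int_0^tk^*ds)\}$. Then $U=0$, and \eqref{ric} holds for large $C$ by \eqref{rho}.

(3) Here $q\ge2$. For fixed $|w(z)|$, the integrand of $Q_t(w)$ is a convex function of $\re w(z)$. It does not decrease when $w(z)$ is replaced by the better of $\pm|w(z)|$.
\end{proof}

\begin{theorem}\label{lyap}
If $\mathcal R(\gamma)<\infty$ for every control $\gamma$, then $\sup_\gamma\mathcal R(\gamma)<\infty$ and a Lyapunov process exists.
\end{theorem}

\begin{proof}
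The controls form a complete metric space for the distance $\E\int_0^T(\|\gamma_t-\gamma'_t\|_t\wedge1)\,dt$. Let $\gamma_n\to\gamma$, and put $X=X^\gamma_{s,\cdot}$ and $X^n=X^{\gamma_n}_{s,\cdot}$. It\^o's formula and localization give $\E\int_s^Te^{-3A}|X|^2b^2\,du\le1$ and
\[
\E\big[e^{-3A_t}|X^n_t-X_t|^2\big]\le2\,\E\int_s^Te^{-3A_u}|X_u|^2\|\gamma_{n,u}-\gamma_u\|_u^2\,du .
\]
The right side tends to zero by dominated convergence. By Fatou's lemma the sets $\{\mathcal R\le n\}$ are therefore closed. By Baire's theorem one of them contains a closed ball, with center $\gamma_0$ and radius $\delta>0$.

Let $\gamma$ be any control and $0\le t-s\le\delta$. The control equal to $\gamma$ on $(s,t]$ and to $\gamma_0$ elsewhere lies in this ball. Hence $\E_s|X^\gamma_{s,t}|^q\le n$. The identity $X_{s,t}=X_{s,u}X_{u,t}$ now gives $\mathcal R(\gamma)\le n^{\lceil T/\delta\rceil}$.

Define
\[
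V_s=\operatorname*{ess\,sup}_\gamma\E_s|X^\gamma_{s,T}|^q .
\]
This process is bounded, and the zero control shows $V\ge1$. Controls can be pasted at time $s$ along events in $\Kk_s$, so the essential supremum is an increasing limit. Pasting and monotone convergence give
\[
\E_u\big[|X^\gamma_{u,s}|^qV_s\big]\le V_u,\qquad u\le s .
\]
Thus $V$ and all the processes $|X^\gamma_{0,\cdot}|^qV$ are supermartingales. They remain so when $V$ is replaced by its right limits along the rationals, and we make this replacement.

Take $\gamma=\gamma^j$ and $X=X^\gamma_{0,\cdot}$. Since $\gamma$ omits $-1$, neither $X$ nor $X_-$ vanishes. It\^o's formula gives $d|X|^q=|X_-|^q\,dL$, where
\[
dL=\Big(qa+\int\beta(\gamma,z)\,dm\Big)dt+d\Big(\big(q\re\gamma+\beta(\gamma,z)\ind_{\{z\ne0\}}\big)\cdot\mu\Big).
\]
By the product rule and (I2),
\[
d(|X|^qV)^{\dr}=|X_-|^q\big((qaV+Q(\gamma))\,dt-dD\big).
\]
This measure is nonpositive. Hence $dD\ge(qaV+Q(\gamma^j))\,dt$ for every $j$, and \eqref{count} gives \eqref{ric}.
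\end{proof}

\section{BSDE: a criterion for existence and uniqueness}\label{sec:bsde}

A driver is a function $g_t(\omega,y,\phi)\in\RR^d$ of $y\in\RR^d$ and $\phi\in L^2(m_t;\RR^d)$. We assume that it gives a progressively measurable process when c\`adl\`ag adapted $Y$ and predictable $\phi$ are inserted. Where $b_t=0$, a driver satisfying \eqref{lip} does not depend on $\phi$; there we allow any $\phi$, with $0\cdot\infty=0$.

\begin{definition}
The data $(\xi,g)$ are \emph{standard} if $\xi\in L^p(\Kk_T)$, $\int_0^T|g_t(0,0)|\,dt\in L^p$ and \eqref{lip} holds.

A \emph{solution} is a pair $(Y,M)$ satisfying \eqref{bsde} with $\phi=\phi^M$, where
\begin{itemize}
\item $Y$ is c\`adl\`ag and adapted, with $Y^*=\sup_t|Y_t|\in L^p$;
\item $M$ is a martingale with $M_0=0$ and $M_T\in L^p$;
\item $\int_0^Tb_t\|\phi_t\|_t\,dt<\infty$ a.s.
\end{itemize}
The pair $(a,b)$ is \emph{admissible}, for the given $p$ and $d$, if there is exactly one solution for all standard data.
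\end{definition}

The third requirement is automatic for $p\ge2$. For $p=2$ and $\KK=\GG$, the solutions are those of \cite{DS}.

The next lemma is the main estimate. It rests on the observation that $V-\frac12$ satisfies \eqref{ric} with room to spare.

\begin{lemma}\label{apriori}
Let $V$ be a Lyapunov process. Let $Y^*\in L^p$, let $M$ be a martingale with $M_0=0$ and $M_T\in L^p$, and let $\phi=\phi^M$. Suppose that
\[
Y_t=\xi+\int_t^T\theta_s\,ds-(M_T-M_t),\qquad |\theta|\le h+f,\qquad h:=a|Y|+b\|\phi\| ,
\]
where $\int_0^T|\theta|\,dt<\infty$ a.s., $f\ge0$ and $F:=\int_0^Tf\,dt\in L^p$. Then
\begin{equation}\label{est}
\|Y^*\|_p+\|M_T\|_p+\Big\|\int_0^Th\,dt\Big\|_p\le C\big(\|\xi\|_p+\|F\|_p\big),
\end{equation}
where $C$ depends only on $p$ and $\|V\|_\infty$.
\end{lemma}

\begin{proof}
The constants $c,C>0$ below depend only on $p$ and $\|V\|_\infty$.

We first check that $\|\phi_t\|_t<\infty$ a.e.\ on $\{b>0\}$. For $p\ge2$ this is (I1). Let $p<2$. By Lemma \ref{props}(1), $k^*_t<\infty$ a.e. For $Z\subset\RR_0$ with $0<m_t(Z)<\infty$, the function $b_tm_t(Z)^{-1/2}\ind_Z$ lies in $\mathcal B_t$ and shows that $k^*_t\ge b_t^qm_t(Z)^{1-q/2}$. Since $q>2$, the positive values of $m_t$ are bounded away from zero. By (I1), $m_t(|\phi_t|>n)\to0$. Hence $\phi_t$ is $m_t$-essentially bounded, and (I1) shows that it is square integrable.

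Put $\gamma=b\phi/\|\phi\|$, with $\gamma=0$ where $b\|\phi\|=0$. Then $\|\gamma\|\le b$ and $\int\gamma\cdot\phi\,dm=b\|\phi\|$. Let
\[
k=a+\int\rho(|\gamma(z)|,z)\,m(dz)\le k^* .
\]

\emph{Step 1.} Let $Y'=Y$ if $p\ge2$, and $Y'=(Y,\varepsilon)$ with a constant $\varepsilon>0$ if $p<2$. In the second case $\phi$ and $\gamma$ get a zero last coordinate. Put $v=V-\frac12$. In both cases Lemma \ref{ito} applies to $\Psi(v,Y')$.

Use Lemma \ref{young} at the point $(v_-,Y'_-)$ with $u=U(z)$ and $w=\gamma(z)$. Where $Y'_-=0$, put $x=0$ and use only $\mathcal T_\Psi\ge0$. We obtain
\[
d\Psi(v,Y')^{\dr}\ge\frac{x^q}q\,dD+\Big(-x|\theta|+xb\|\phi\|-\frac{x^q}qQ(\gamma_\ee)+\frac{x^q}{2q}\int\beta(\gamma_\ee,z)\,dm\Big)dt .
\]
The last term appears because $Q$ is formed with $V$ rather than $v$.

We have $Q(\gamma_\ee)\le Q^*$. This follows from Lemma \ref{props}(3) if $p\le2$. If $p>2$, it holds because either $\Aa=\CC$, or $d=1$ and $\gamma_\ee$ is real. Also
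\[
x|\theta|\le avx^q+xb\|\phi\|+xf .
\]
Using \eqref{ric}, $V-v=\frac12$ and \eqref{rho}, we get
\begin{align*}
d\Psi(v,Y')^{\dr}&\ge\Big(\frac{x^q}2\Big(a+\frac1q\int\beta(\gamma_\ee,z)\,dm\Big)-xf\Big)dt\\
&\ge\big(c|Y'|^pk-C|Y'|^{p-1}f\big)\,dt .
\end{align*}
The process $\Psi(v,Y')$ is dominated by an integrable variable. Localizing, taking expectations and letting $\varepsilon\to0$ gives
\begin{equation}\label{step1}
\E\int_0^T|Y|^pk\,dt\le C\,\E\big[|\xi|^p+(Y^*)^{p-1}F\big].
\end{equation}

\emph{Step 2.} For $\varepsilon,\eta>0$ and $n\ge1$, put
\[
G_t=\varepsilon+\eta\int_0^t(h_s\wedge n)\,ds,\qquad \hat Y=(Y,G).
\]
Apply Lemmas \ref{ito} and \ref{young} to $\Psi(1,\hat Y)$, with $u=0$ and $w=(2\gamma(z),0)$. The drift of $G$ contributes a nonnegative term, which we drop. By \eqref{rho},
\begin{align*}
d\Psi(1,\hat Y)^{\dr}&\ge\big(|\hat Y|^{p-1}(2b\|\phi\|-h-f)-C|\hat Y|^pk\big)\,dt\\
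&\ge\big(|\hat Y|^{p-1}(h-f)-C|\hat Y|^pk\big)\,dt .
\end{align*}
Since $G$ is increasing and $\E_t[D_T-D_t]\le\|V\|_\infty$, Lemma \ref{props}(1) gives
\[
\E\int_0^TG^pk\,dt\le C\,\E\Big[G_0^pD_T+\int_0^T(D_T-D_t)\,dG_t^p\Big]\le C\,\E G_T^p .
\]
Moreover $\int_0^T|\hat Y|^{p-1}h\,dt\ge(G_T^p-\varepsilon^p)/(p\eta)$. Taking expectations and using \eqref{step1}, we find
\[
\frac{\E G_T^p-\varepsilon^p}{p\eta}\le C\,\E\big[G_T^p+|\xi|^p+F^p+(Y^*)^{p-1}F\big],
\]
with $C$ independent of $\varepsilon$, $\eta$ and $n$. Fix $\eta=1/(2pC)$, and let $\varepsilon\to0$ and $n\to\infty$. This yields
\[
\E\Big(\int_0^Th\,dt\Big)^p\le C\,\E\big[|\xi|^p+F^p+(Y^*)^{p-1}F\big]<\infty .
\]

Now $Y_t=\E_t[\xi+\int_t^T\theta\,ds]$. Doob's inequality gives $\|Y^*\|_p\le q\,\||\xi|+F+\int_0^Th\,dt\|_p$. By Young's inequality the term containing $Y^*$ can be absorbed. Finally, $M_T=\xi+\int_0^T\theta\,dt-Y_0$.
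\end{proof}

To each control $\gamma$ we associate the $\Aa$-valued linear equation
\begin{equation}\label{lin}
Y_t=\xi+\int_t^T\Big(a_sY_s+\int_\RR\gamma_s(z)\phi_s(z)\,m_s(dz)\Big)ds-(M_T-M_t).
\end{equation}

\begin{theorem}\label{main}
Let $1<p<\infty$ and $d\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(a,b)$ is admissible.
\item[(ii)] For each control $\gamma$ there is a constant $C_\gamma$ such that all solutions of \eqref{lin} satisfy $\sup_t\|Y_t\|_p\le C_\gamma\|\xi\|_p$.
\item[(iii)] $\mathcal R(\gamma)<\infty$ for each control $\gamma$.
\item[(iv)] There is a Lyapunov process for $(a,b)$.
\end{enumerate}
In this case the solution of \eqref{bsde} satisfies \eqref{est} with $F=\int_0^T|g_t(0,0)|\,dt$.
\end{theorem}

\begin{proof}
(iv)$\Rightarrow$(i). Lemma \ref{apriori} gives the estimate. Applied to the difference of two solutions, it gives uniqueness.

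For existence we use continuation in a parameter. Let $\mathcal E$ be the Banach space of progressive $\RR^d$-valued processes $f$ with norm $\|\int_0^T|f|\,dt\|_p$. Call $s\in[0,1]$ good if the equation with terminal value $\xi$ and driver $sg+f$ has a solution for every $f\in\mathcal E$. The value $0$ is good: take $Y_t=\E_t[\xi+\int_t^Tf\,du]$, and note that $\int_0^Tb\|\phi\|\,dt<\infty$ by Lemma \ref{apriori}.

Let $s_0$ be good and fix $f\in\mathcal E$. For $f'\in\mathcal E$, let $(Y,M)$ be the solution with driver $s_0g+f+f'$. By \eqref{lip} and Lemma \ref{apriori}, the map $f'\mapsto(s-s_0)g(Y,\phi)$ sends $\mathcal E$ into itself and has Lipschitz constant at most $C|s-s_0|$. A fixed point gives a solution with driver $sg+f$. Since $C$ does not depend on $s_0$, the value $1$ is reached in finitely many steps.

(i)$\Rightarrow$(ii). Embed $\Aa$ in $\RR^d$ and use the zero driver in the other coordinates. By (i), equation \eqref{lin} has exactly one solution for each $\xi\in L^p$. Equip the vector space of all its solutions with the quasi-norm
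\[
\|Y^*\|_p+\|M_T\|_p+\E\Big[1\wedge\int_0^Tb\|\phi\|\,dt\Big].
\]
It is a complete metric vector space, by (I3) and Fatou's lemma. The map $(Y,M)\mapsto Y_T$ is a continuous linear bijection onto $L^p$. By the open mapping theorem its inverse is continuous, so $\|Y^*\|_p\le C_\gamma\|\xi\|_p$.

(ii)$\Rightarrow$(iii). Fix $\gamma$ and $s<t$. Let $\sigma=t\wedge\inf\{u:A_u\ge n\}$, and let $\zeta$ be bounded, $\Aa$-valued and $\Kk_\sigma$-measurable. For the exponent $\max(p,2)$ we have $k^*\le a+b^2$. By Lemma \ref{props}(2) and the implication (iv)$\Rightarrow$(i), the pair $(a,b)\ind_{[0,\sigma]}$ is admissible for this exponent.

We can therefore solve \eqref{lin} on $[0,\sigma]$ with $Y_\sigma=\zeta$ and with $Y^*$ and $M_\sigma$ in $L^{\max(p,2)}$. After $\sigma$, keep $M$ constant and set $Y_u=\zeta\exp(-\int_\sigma^ua)$. This is a solution on $[0,T]$ with $|Y_T|\le|\zeta|$. Hence $\|Y_s\|_p\le C_\gamma\|\zeta\|_p$.

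On $\{\sigma>s\}$, the product $X^\gamma_{s,\cdot}Y$ is a local martingale on $[s,\sigma]$ by (I2). It is a true martingale, since both factors have square integrable suprema there. For $E\in\Kk_s$ with $E\subset\{\sigma>s\}$, we obtain
\[
\big|\E[\ind_EX^\gamma_{s,\sigma}\zeta]\big|=\big|\E[\ind_EY_s]\big|\le C_\gamma\Prob(E)^{1/q}\|\zeta\|_p .
\]
By duality, $\E[\ind_E|X^\gamma_{s,\sigma}|^q]\le C_\gamma^q\,\Prob(E)$. Almost surely $\sigma=t$ for large $n$, so Fatou's lemma gives $\mathcal R(\gamma)\le C_\gamma^q$.

(iii)$\Rightarrow$(iv) is Theorem \ref{lyap}.
\end{proof}

When the coefficients depend only on the time-change, the criterion becomes explicit. Let $\nu_*=\inf\{\nu(Z):\nu(Z)>0\}$. We may assume that $\nu\ne0$ and that $b_t=0$ wherever $m_t=0$.

\begin{corollary}\label{cor}
If $\int_0^Tk^*dt$ is bounded, then $(a,b)$ is admissible. If $(a,b)$ is admissible, then $\E_t\int_t^Tk^*ds$ is bounded uniformly in $t$. When $a,b,\lambda^B,\lambda^H$ are $\Kk_0$-measurable, admissibility is thus equivalent to the boundedness of $\int_0^Tk^*dt$.

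For $p=2$ one has $k^*=a+b^2$. For $p<2$, $k^*$ is comparable to
\[
a+b^2+b^q(\nu_*\lambda^H)^{1-q/2}\,\ind_{\{b\lambda^H>0\}},
\]
where the last term is infinite on $\{b\lambda^H>0\}$ if $\nu_*=0$.
\end{corollary}

\begin{proof}
The first assertions follow from Theorem \ref{main} and Lemma \ref{props}(1),(2). For $p=2$, $\rho(w,z)=|w|^2$. For $p<2$ and $z\ne0$, $\rho(w,z)$ is comparable to $|w|^2+|w|^q$. Every $w\in\mathcal B_t$ satisfies $|w|\le b_t(\nu_*\lambda^H_t)^{-1/2}$ a.e.\ on $\RR_0$, which gives the upper bound. Normalized indicator functions give the lower bound.
\end{proof}

Constant coefficients and $p=2$ give back \cite[Theorem 4.5]{DS}. If jumps are present, that theorem extends to a given $p<2$ exactly when $\nu_*>0$ and $\int_0^T(\lambda^H)^{1-q/2}\ind_{\{\lambda^H>0\}}\,dt$ is bounded.

\begin{remark}\label{slices}
Let $0=\tau_0\le\dots\le\tau_N=T$ be stopping times. If each pair $(a,b)\ind_{(\tau_{i-1},\tau_i]}$ is admissible, then so is $(a,b)$: solve the equation backward, one interval at a time. The bounds of the next section therefore need only hold on each of finitely many slices.
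\end{remark}

\section{Optimal bounds for the coefficients}\label{sec:sharp}

Let $\alpha$, $\kappa$ and $r$ be as in \eqref{norms}.

\subsection{Noises with jumps}

\begin{theorem}\label{jump}
Let $2\le p<\infty$. If
\begin{equation}\label{sharp}
\alpha+\sqrt\kappa<1-\frac1p,
\end{equation}
then $(a,b)$ is admissible in every dimension.

Conversely, assume that $\KK=\GG$, $\nu(\RR_0)=\infty$ and $\int_0^T\lambda^Hdt>0$ a.s. For any numbers $\alpha,\kappa\ge0$ violating \eqref{sharp}, there is a pair $(a,b)$ with these constants which is not admissible in any dimension.
\end{theorem}

\begin{proof}
We verify Theorem \ref{main}(ii). Take $\vartheta=0$ if $p=2$. If $p>2$, take $\vartheta\in(0,1-2/p)$ close to $1-2/p$. By \eqref{sharp} we can arrange that
\[
c:=\frac{1+\vartheta}2-\alpha\in(\sqrt\kappa,1).
\]
Put $\ell=\alpha+c/2$, so that $2\ell=1-c+\vartheta$. Put also $\delta=\ell-\alpha-\kappa/(2c)>0$ and
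\[
\bar A_t=\int_0^t\Big(a+\frac{b^2}{2c}\Big)ds,\qquad x_t=\delta+\E_t[\bar A_T-\bar A_t]\in[\delta,\ell].
\]
Let $W(x)=c+(1-c)\ell/x$. On $[\delta,\ell]$ we have $1\le W(x)\le\ell/x$.

The function $F(x,y)=W(x)|y|^2$ is the sum of $c|y|^2$ and a convex function. Let $(Y,M)$ solve \eqref{lin}, and write $F_t=F(x_t,Y_t)$ and $W=W(x_t)$. Lemma \ref{ito} gives
\begin{align*}
dF^{\dr}&\ge\frac{(1-c)\ell}{x^2}|Y|^2\,d\bar A+\Big(c\|\phi\|^2-2W|Y|\big(a|Y|+b\|\phi\|\big)\Big)dt\\
&\ge\frac{1-c}\ell W^2|Y|^2\,d\bar A-W^2|Y|^2\Big(2a+\frac{b^2}c\Big)dt
=-\frac\vartheta\ell W^2|Y|^2\,d\bar A .
\end{align*}
For $p=2$ this shows that $F$ is a submartingale. Hence $\|Y_t\|_2^2\le W(\delta)\|\xi\|_2^2$, as required.

Let $p>2$. Put $\Gamma_t=\sup_{s\le t}W(x_s)|Y_s|$, with $\Gamma_{0-}=0$, and note that $\Gamma_T\in L^p$. For every stopping time $\tau$,
\[
F_\tau\le\E_\tau\Big[W(\delta)|\xi|^2+\frac\vartheta\ell\int_\tau^T\Gamma^2\,d\bar A\Big].
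\]
We integrate over $[0,T]$ against the adapted increasing process $\Gamma^{p-2}$. By optional projection and Fubini's theorem,
\[
\E\int F\,d\Gamma^{p-2}\le W(\delta)\,\E\big[\Gamma_T^{p-2}|\xi|^2\big]+\frac\vartheta\ell\,\E\int\Gamma^p\,d\bar A .
\]
In the same way,
\[
\E\int\Gamma^p\,d\bar A=\E\int(x-\delta)\,d\Gamma^p\le\E\int x\,d\Gamma^p<\infty .
\]
For $d\Gamma$-almost every time we have $\Gamma=W|Y|$, so that $F=\Gamma^2/W\ge\Gamma^2x/\ell$. Also $\Gamma^2\,d\Gamma^{p-2}\ge(1-2/p)\,d\Gamma^p$, including at jumps. Therefore
\[
\frac{1-2/p-\vartheta}\ell\,\E\int x\,d\Gamma^p\le W(\delta)\,\E\big[\Gamma_T^{p-2}|\xi|^2\big].
\]
Since $\int x\,d\Gamma^p\ge\delta\Gamma_T^p$, H\"older's inequality gives $\|Y^*\|_p\le\|\Gamma_T\|_p\le C\|\xi\|_p$. This proves (ii).

For the converse, choose $\Kk_0$-measurable times $0=t_0<t_1<\cdots$ with
\[
\int_{t_{n-1}}^{t_n}\lambda^Hdt=2^{-n}\int_0^T\lambda^Hdt,
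\]
and sets $Z^n$ with $2^n\le\nu(Z^n)<\infty$. Put $Z_t=Z^n$ on $(t_{n-1},t_n]$, and $Z_t=\emptyset$ elsewhere. Then $L_t=\int_0^t\lambda^H_s\nu(Z_s)\,ds$ increases to infinity as $t\uparrow\lim_nt_n$.

Let $\tau$ be the time of the first point of $H$ in $\{(t,z):z\in Z_t\}$. Then $\tau<T$ a.s., $L_\tau$ is a standard exponential variable, and $\E_t[L_\tau-L_{t\wedge\tau}]=\ind_{\{t<\tau\}}$. The pair
\[
a_t=\alpha\dot L_t\ind_{\{t\le\tau\}},\qquad b_t^2=\kappa\dot L_t\ind_{\{t\le\tau\}}
\]
therefore has the prescribed constants.

Choose $c\in[0,1)$ with $c\le\sqrt\kappa$ and $\alpha+c\ge1/q$. Then $\gamma_t(z)=-c\,\ind_{Z_t}(z)\ind_{\{t\le\tau\}}$ is a control, and
\[
X^\gamma_{0,T}=(1-c)e^{(\alpha+c)L_\tau}\notin L^q .
\]
So condition (iii) of Theorem \ref{main} fails.
\end{proof}

\begin{remark}
If $\alpha+c>1/q$ in this example, then $Y_t=e^{(1-\alpha-c)L_{t\wedge\tau}}\ind_{\{t<\tau\}}$ is a nonzero solution of \eqref{lin} with $\xi=0$. The control is bounded and larger than $-1$. Thus the usual comparison condition on the jumps does not improve \eqref{sharp}.
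\end{remark}

\subsection{The time-changed Brownian motion}

For $r<1$, put
\[
s_0=\begin{cases}1/r-1,& d=1,\\ \min(1,\,1/r-1),& d\ge2,\end{cases}
\qquad \kappa_0=2\ln(1+s_0)-2rs_0 .
\]
This is the bound given in the last two lines of the table in the introduction.

\begin{theorem}\label{brown}
Let $1<p<\infty$ and $\lambda^H=0$. If $r<1$ and $\kappa<\kappa_0$, then $(a,b)$ is admissible.

Conversely, let $\lambda^B=1$, $0\le\alpha<1-1/p$ and $\varepsilon'>0$. There is a pair which is not admissible and whose constants are at most $\alpha+\varepsilon'$ and $\kappa_0+\varepsilon'$.
\end{theorem}

\begin{proof}
The function $\chi(s)=2\ln(1+s)-2s/p$ is increasing on $[0,p-1]$, and $s_0\le p-1$. The hypothesis reads $\kappa+2s_0\alpha<\chi(s_0)$. Hence, for small $\delta>0$,
\[
x_t=\delta+\E_t\int_t^T(b^2+2s_0a)\,du\in[\delta,\chi(s_0)-\delta].
\]
Define $v$ on $(0,\chi(s_0))$ by $v(\chi(s))=s(1+s)^{-q}$. With $j=1-(q-1)s>0$, differentiation gives
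\[
v'=\frac q2(1+s)^{-q},\qquad v=\frac{2s}q\,v',\qquad v''=-\frac{q^2}{2j}\,v' .
\]
So $v$ is increasing and concave. We show that $V=v(x)/v(\delta)$ is a Lyapunov process.

Write $x_{t-}=\chi(s)$. Let $\sigma$ be $\sqrt{\lambda^B}$ times the integrand at $z=0$ of the martingale part of $x$. Then $\sqrt{\lambda^B}\,U(0)=v'\sigma/v(\delta)$. Lemma \ref{ito}, applied to $-v$, gives
\[
dD\ge\frac{v'}{v(\delta)}\Big(b^2+2s_0a+\frac{q^2\sigma^2}{4j}\Big)dt .
\]
For $w\in\mathcal B_t$ write $\sqrt{\lambda^B}\,w(0)=w_1+iw_2$, so that $w_1^2+w_2^2\le b^2$. Then
\[
qaV+Q(w)=\frac{v'}{v(\delta)}\Big(2sa+s(q-1)w_1^2+sw_2^2+q\sigma w_1\Big).
\]
Since $s\le s_0$, the first bracket exceeds the second by at least
\[
\Big(\sqrt j\,w_1-\frac{q\sigma}{2\sqrt j}\Big)^2+(1-s)w_2^2 .
\]
This is nonnegative, because $w_2=0$ if $d=1$ and $s\le1$ if $d\ge2$. Thus \eqref{ric} holds.

For the converse, a deterministic change of time lets us work with a Brownian motion on $[0,\infty)$. Fix $\varepsilon>0$ and put
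\[
\ell=\frac1{1+s_0},\qquad \eta=\frac{\alpha\varepsilon}{1-\ell},\qquad \theta=\frac{2\varepsilon\,(1-r(1+s_0))}{s_0}\ge0 .
\]
We have $\theta>0$ only if $d\ge2$ and $r<\frac12$. In that case $p>2$ and $\Aa=\CC$.

We construct $a$, $b=|\gamma|$ and $\gamma$ in rounds. In each round, first take $a=0$ and $\gamma=1$, until $|X^\gamma|$ has been multiplied by $\ell$ or by $1+\varepsilon$. In the first case set $a=\gamma=0$ for ever. The second case has probability
\[
\pi=\frac{1-\ell}{1+\varepsilon-\ell}.
\]
In that case take $(a,\gamma)=(0,i)$ for a time $\theta$, then $(a,\gamma)=(1,0)$ for a time $\eta$, and begin a new round. Almost surely there are finitely many rounds.

A completed round multiplies $|X^\gamma|^q$ by
\[
(1+\varepsilon)^qe^{q\theta/2+q\eta}\ge1+q\Big(\varepsilon+\frac\theta2+\eta\Big)=1+\frac\varepsilon{1-\ell}=\frac1\pi .
\]
Summing over the number of completed rounds gives $\E|X^\gamma_{0,T}|^q=\infty$. By Theorem \ref{main} the pair is not admissible.

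It remains to estimate its constants. The expected remaining integral of $a$ is at most $\eta/(1-\pi)$, which tends to $\alpha$ as $\varepsilon\to0$.

Let $f(y)$ be the expected remaining integral of $b^2$ when the first part of a round stands at relative level $y\in[\ell,1+\varepsilon]$. Then $y^2f''=-2$, $f(\ell)=0$ and $f(1+\varepsilon)=\theta+f(1)$. Hence
\[
f(y)=2\ln\frac y\ell-c_\varepsilon\Big(\frac y\ell-1\Big),\qquad c_\varepsilon=\frac{\ell\,(2\ln(1+\varepsilon)-\theta)}\varepsilon .
\]
For both possible values of $s_0$ we have $c_\varepsilon\to2r$. The function $2\ln(1+s)-2rs$ increases on $[0,s_0]$, so $\sup f\to\kappa_0$. In the other parts of a round, the expected remaining integral of $b^2$ is at most $f(1+\varepsilon)$. Taking $\varepsilon$ small completes the proof.
\end{proof}

For $p=2$ and $a=0$, the optimal bound on $\kappa$ is thus $\frac14$ with jumps and $2\ln2-1$ without them. We have not decided the boundary case $\kappa=\kappa_0$ of Theorem \ref{brown}.

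\begin{thebibliography}{99}
\bibitem{BC} P. Briand and F. Confortola, BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces, \emph{Stochastic Process. Appl.} 118 (2008).
\bibitem{CKS} T. Choulli, L. Krawczyk and C. Stricker, $\mathcal E$-martingales and their applications in mathematical finance, \emph{Ann. Probab.} 26 (1998), 853--876.
\bibitem{DT} F. Delbaen and S. Tang, Harmonic analysis of stochastic equations and backward stochastic differential equations, \emph{Probab. Theory Related Fields} 146 (2010); arXiv:0801.3505.
\bibitem{DS} G. Di Nunno and S. Sjursen, BSDEs driven by time-changed L\'evy noises and optimal control, \emph{Stochastic Process. Appl.} 124 (2014); arXiv:1312.5120.
\bibitem{EH} N. El Karoui and S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, in \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math. 364, 1997.
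\bibitem{EE} B. Elmansouri and M. El Otmani, $\mathbb L^p$ $(p>1)$-solutions for BSDEs with jumps and stochastic monotone generator, arXiv:2502.00371.
\bibitem{J} J. Jackson, The reverse H\"older inequality for matrix-valued stochastic exponentials and applications to quadratic BSDE systems, arXiv:2202.13886.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Kaz} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{KP} T. Kruse and A. Popier, $L^p$-solution for BSDEs with jumps in the case $p<2$, \emph{Stochastics} 89 (2017).
\bibitem{LXF} T. Li, Z. Xu and S. Fan, General time interval multidimensional BSDEs with generators satisfying a weak stochastic-monotonicity condition, arXiv:1911.11179.
\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Bellman function in stochastic control and harmonic analysis, \emph{Oper. Theory Adv. Appl.} 129 (2001).
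\bibitem{PPS} A. Papapantoleon, D. Possama\"{\i} and A. Saplaouras, Existence and uniqueness results for BSDE with jumps: the whole nine yards, \emph{Electron. J. Probab.} 23 (2018).
\bibitem{PR} D. Possama\"{\i} and M. Rodrigues, Reflections on BSDEs, \emph{Electron. J. Probab.} 29 (2024).
\bibitem{V} V. Vasyunin, The sharp constant in the reverse H\"older inequality for Muckenhoupt weights, \emph{Algebra i Analiz} 15 (2003).
\bibitem{ZLHF} Y. Zhang, X. Li, Y. Hu and S. Fan, Solvability of BSDEs with possibly unbounded stochastic coefficients on a general weighted $L^p$ space, arXiv:2603.13873.
\end{thebibliography}
\end{document}
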